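\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ii}{\mathrm{i}}
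\newcommand{\e}{\mathrm{e}}
\newcommand{\leray}{\mathrm{P}_{\perp}}
\newcommand{\Cg}{\mathsf{C}_{\mathrm{g}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tv}{\widetilde{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The stochastic Abelian-Higgs equations]{A short proof of global
well-posedness for the stochastic Abelian-Higgs equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bringmann and Cao that
the two-dimensional stochastic Abelian-Higgs equations are globally well-posed
and obey gauge invariant, uniform-in-time bounds. There are two main
simplifications. The current of the covariant stochastic heat equation is
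controlled by freezing the connection and applying one energy inequality. The
singular solution is converted into an approximate solution of a regularized
equation, so that every large-field estimate concerns continuous functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Regularity structures \cite{H14} and para-controlled calculus \cite{GIP15}
produce local solutions for a large class of singular stochastic partial
differential equations. Whether these solutions persist depends on the equation,
and different mechanisms are at work in the following examples.
\begin{enumerate}[label=(\roman*)]
\item In the $\Phi^4_3$-model and other coercive equations, the nonlinearity
damps large fields \cite{MW17,CG25}.
\item In the two-dimensional stochastic Navier-Stokes equations, there is no
nonlinear damping, but an energy estimate can still be closed \cite{HR24}.
\item For the Langevin dynamics of gauge theories, local solutions were
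constructed in \cite{S21,CCHS22,CCHS24,BC23}. For the pure Yang-Mills model in
two dimensions, they were globalized in \cite{CS23} by means of the invariant
measure.
\end{enumerate}

This article concerns the gauge group $U(1)$ coupled to a Higgs field. In the
Coulomb gauge, and without counterterms, the equations read
\begin{equation}\tag{SAH}\label{eq:SAH}
\begin{cases}
\partial_t A=\Delta A-\leray\Im(\overline{\phi}\,\D_A\phi)+\leray\xi,\\
\partial_t\phi=\D_A\cdot\D_A\phi-|\phi|^{q-1}\phi+\zeta .
\end{cases}
\end{equation}
The difficulty is that $A$ is only damped linearly, while it enters the equation
for $\phi$ quadratically. Bringmann and Cao \cite{BC24} overcame this without
using an invariant measure.

\begin{theorem}[Bringmann-Cao, informal version]
On the two-dimensional torus, the renormalized solutions of \eqref{eq:SAH} exist
for all times, and their gauge invariant norms have moments that are bounded
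uniformly in time.
\end{theorem}

Their proof combines a family of weighted estimates for the covariant heat
kernel, a nine-term Ansatz, the para-controlled theory of \cite{BC23}, and an
iteration over solution-dependent time-scales. Recently, Bringmann, Cao, Hairer,
and Zhao \cite{BCHZ26} treated the much harder non-Abelian problem, for which
they developed a covariant para-controlled calculus. Our purpose is to show that
the Abelian theorem needs far less. We prove it in full, including the local
theory, from standard facts about Besov spaces and Gaussian polynomials. No
result of \cite{BC23,BC24,BCHZ26} is used, although several ideas of \cite{BC24}
are; they are listed in Subsection \ref{sec:discussion}.

\subsection{Setting}

Let $\T^2=(\R/2\pi\Z)^2$, $\e_n(x)=e^{\ii n\cdot x}$, and
$\br{n}=(1+|n|^2)^{1/2}$. A \emph{connection} is a divergence-free $\R^2$-valued
distribution on $\T^2$, possibly depending on time, and $\leray$ is the Leray
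projection onto such fields. The covariant derivative, covariant Laplacian, and
current are
\[
\D_A=\nabla+\ii A,\qquad \Delta_A=\D_A\cdot\D_A,\qquad
j_A(\phi)=\Im(\overline{\phi}\,\D_A\phi).
\]
Fix a smooth radial function $\rho\colon\R^2\to[0,1]$ that equals $1$ for
$|y|\le1$ and vanishes for $|y|\ge 9/8$. For dyadic $N\ge 1$, let $P_{\le N}$ be
the Fourier multiplier with symbol $\rho(k/N)$, and let $P_N$ be the
corresponding Littlewood-Paley projections. The space $\Cs^\alpha$ is the
completion of $C^\infty(\T^2)$ under the norm
$\sup_N N^\alpha\|P_Nf\|_{L^\infty}$.

The Coulomb condition is preserved by the gauge transformations
$(A,\phi)\mapsto(A+n,\e_{-n}\phi)$, where $n\in\Z^2$. We measure connections and
scalar fields invariantly by
\[
\|A\|_{\Gc}=\inf_{n\in\Z^2}\|A+n\|_{\Cs^{-\kappa}}
\qquad\text{and}\qquad
\|\phi\|_{\Gc}=\sup_{n\in\Z^2}\|\e_n\phi\|_{\Cs^{-\kappa}}.
\]

Let $\xi$ and $\zeta$ be independent space-time white noises with values in
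$\R^2$ and $\mathbb{C}$, normalized by $\E\,\xi(f)^2=\mu\|f\|_{L^2}^2$,
$\E|\zeta(f)|^2=\|f\|_{L^2}^2$, and $\E\,\zeta(f)^2=0$. Here, $\mu>0$ is
arbitrary. The complex Hermite polynomials are defined by
\begin{equation}\label{eq:hermite}
\exp\big(s\phi+s'\overline{\phi}-\sigma^2ss'\big)
=\sum_{m,m'\ge0}\frac{s^m(s')^{m'}}{m!\,m'!}\,H_{m,m'}(\phi;\sigma^2).
\end{equation}
For an odd integer $q\ge3$, we set
\[
\Cg=\frac1{8\pi},\qquad
\sigma_N^2=\frac1{8\pi^2}\sum_{k\in\Z^2}\frac{\rho(k/N)^2}{\br{k}^2},\qquad
f_N(\phi)=\mu\sigma_N^2\phi-H_{\frac{q+1}2,\frac{q-1}2}(\phi;\sigma_N^2).
\]
The renormalized approximation of \eqref{eq:SAH}, which is a classical parabolic
system and is understood in the mild sense, is
\begin{equation}\tag{$\mathrm{SAH}_N$}\label{eq:SAHN}
\begin{cases}
\partial_tA=\Delta A-\leray j_A(\phi)+\Cg A+\leray P_{\le N}\xi, & A(0)=A_0,\\
\partial_t\phi=\Delta_A\phi+f_N(\phi)+P_{\le N}\zeta, & \phi(0)=\phi_0.
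\end{cases}
\end{equation}

\subsection{Main results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}[Stochastic Abelian-Higgs equations]\label{thm:main}
Let $q\ge3$ be odd, $\mu>0$, $\gamma=\frac27$, $0<\kappa\le10^{-6}q^{-2}$, and
$2/\kappa\le r<\infty$. Let $A_0\in\Cs^{-\kappa}$ be a connection and let
$\phi_0\in L^r$; the data may be random if they are independent of the noise.
Almost surely, for every $T<\infty$, the solutions of \eqref{eq:SAHN} exist on
$[0,T]$ for all large $N$ and converge in $C([0,T];\Cs^{-\kappa})$. There are
$C,c>0$, depending only on $q,\mu,\kappa,r$, such that the limit $(A,\phi)$ has
the following properties for all $p\ge1$ and $t\ge0$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:exp} (Exponential bounds)
\[
\Big\|\max\big(\|A(t)\|_{\Cs^{-\kappa}}^\gamma,
\|\phi(t)\|_{\Cs^{-\kappa}}\big)\Big\|_p
\le Ce^{Ct}\Big(\Big\|\max\big(\|A_0\|_{\Cs^{-\kappa}}^\gamma,
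\|\phi_0\|_{L^r}\big)\Big\|_p+p^{100q^2}\Big).
\]
\item\label{it:unif} (Gauge invariant, uniform-in-time bounds)
\[
\Big\|\max\big(\|A(t)\|_{\Gc}^\gamma,\|\phi(t)\|_{\Gc}\big)\Big\|_p
\le Ce^{-ct}\Big\|\max\big(\|A_0\|_{\Gc}^\gamma,\|\phi_0\|_{L^r}\big)\Big\|_p
+Cp^{100q^2}.
\]
\item\label{it:cov} (Gauge covariance) For every $n\in\Z^2$, the pair
$(A+n,\e_{-n}\phi)$ is almost surely the solution with data
$(A_0+n,\e_{-n}\phi_0)$ and noise $(\xi,\e_{-n}\zeta)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{BC24}]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item (Parameters) In the main theorem of \cite{BC24}, $\kappa$ is sufficiently
small depending on $q$, $r=\kappa^{-10}$, the moments grow like $p^{1/\kappa}$,
and $A_0$ is measured in a Besov space of positive regularity that embeds into
$\Cs^{-\kappa}$. Since $100q^2\le1/\kappa$, Theorem \ref{thm:main} implies those
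bounds.
\item (Normalization) The mass counterterm is the Wick constant of $|A|^2$. As
$\leray$ has rank one at non-zero frequencies, this constant is $\mu\sigma_N^2$
up to a convergent term. In \cite{BC24}, the noise is normalized as for $\mu=1$,
while the Wick constant is written as $2\sigma_N^2$, which is its value for
$\mu=2$. This appears to be a harmless slip. We allow every $\mu$ in order to
cover both ways of correcting it.
\end{enumerate}
\end{remark}

The only stochastic estimate in which the size of the connection has to be
tracked is the following one.

\begin{theorem}[Covariant stochastic heat equation]\label{thm:cshe}
Let $0<\tau\le1$, let $K\ge\tau^{-1/2}$, and let $L\ge8K^3$ be dyadic. Let
$B=e^{t\Delta}B_0$, where $B_0$ is a deterministic, continuous connection with
$|B_0|\le K$, and let $W$ solve
\begin{equation}\tag{CSHE}\label{eq:cshe}
(\partial_t-\Delta_B)W=P_{\le L}\zeta,\qquad W(0)=0.
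\end{equation}
Then, for all $\varepsilon>0$ and $p\ge1$, and with suprema over
$[0,\tau]\times\T^2$,
\[
\big\|\sup|W|\big\|_p\lesssim_\varepsilon p^{\frac12}L^\varepsilon,
\qquad
\Big\|\sup\Big|\int_0^te^{(t-s)\Delta}\big(j_B(W)-\Cg B\big)(s)\,ds\Big|\Big\|_p
\lesssim_\varepsilon pL^\varepsilon K^{\frac12}\tau^{\frac34}.
\]
\end{theorem}

The powers $K^{1/2}\tau^{3/4}$ were found in \cite[Section 5]{BC24}. The
estimates there hold for more general connections, in stronger norms, and
uniformly in $L$. None of this is needed for Theorem \ref{thm:main}.

\subsection{Overview of the argument}

\subsubsection{The covariant stochastic heat equation}
Near a given space-time point, we compare $W$ with the solution $W_n$ of
\eqref{eq:cshe} for a constant connection $n\in\Z^2$ close to the value of $B$.
Up to a gauge transformation, $W_n$ solves the ordinary stochastic heat equation,
so its current is explicit. The difference $W-W_n$ is not driven by the noise,
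and an energy inequality bounds its covariant derivative on average. This
controls the first moment of the current, and hypercontractivity does the rest.
We never differentiate the covariant heat kernel.

\subsubsection{Removing the singularity}
In the local theory, we regard the one problematic product as a random linear
operator acting on the unknown. The equation then becomes a polynomial Volterra
equation, which is locally Lipschitz in an enhanced data set $\Xi$. If we keep
the smooth unknowns of the singular solution and replace $\Xi$ by its
approximation $\Xi_L$, we obtain a solution of $(\mathrm{SAH}_L)$ up to a tiny
error. This is a direct substitution without Gronwall's inequality, so $L$ only
needs to be a power of the size of the solution.

\subsubsection{The stochastic Abelian-Higgs equations}
Suppose that $A_0$ and $\phi_0$ have sizes $M^{7/2}$ and $M$. We use one
deterministic time step $\tau=M^{-2}$. During each step, the connection deviates
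from its linear heat flow by at most $M^{5/4}$, and the scalar field decreases
until it reaches the level $M^{9/10}$. After a time of order one, the total
deviation of $A$ is $M^{13/4}\ll M^{7/2}$. The decay of $A$ can thus be read off
from the linear heat flow over a long interval, and no contraction is needed
during the individual steps.

\subsection{Further discussion}\label{sec:discussion}

The following ideas are due to \cite{BC24}: subtracting, on short intervals, the
solution of \eqref{eq:cshe} associated with the heat flow of the connection;
estimating the remainder by a covariant monotonicity formula, which goes back to
Hamilton \cite{Ham93}; using a polynomially large frequency threshold; and
proving gauge covariance by shifting the cutoff. Lemmas \ref{lem:null} and
\ref{lem:resonance} and Proposition \ref{prop:mono} have counterparts there. The
first-order expansion is that of Da Prato and Debussche \cite{DPD03}, and the
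splitting of the remainder into two unknowns is as in \cite{MW17}. Random
operators appear in \cite{B96} and were placed in an enhanced data set in
\cite{GKO24}. Freezing coefficients is classical in Schauder theory; see
\cite{OW19} for its use in singular equations. Our contribution is the way these
tools are combined in the three steps above. For the Abelian-Higgs measure
itself, which plays no role here, we refer to the recent works
\cite{BCCKM26,He26} and their references.

\section{Preliminaries}

\subsection{Parameters}
We fix $q,\mu,\kappa,r$ as in Theorem \ref{thm:main} and an arbitrary time
$T\ge2$. Implicit constants may depend on these five numbers. We also set
\[
d=2q+2,\qquad p_0=10(q+1),\qquad \delta=\kappa/q.
\]
Space-time norms are taken over $[0,T]$ unless another interval is specified.

\subsection{Formulas from differential geometry}
For connections $A$ and $B$, expanding $\D_B=\D_A-\ii(A-B)$ and using
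$\nabla(\overline\psi W)=\overline{\D_A\psi}\,W+\overline\psi\,\D_AW$ gives
\begin{align}
(\Delta_A-\Delta_B)W&=2\ii\,\D_A\cdot\big((A-B)W\big)+|A-B|^2W,
\label{eq:laplacians}\\
j_A(W+\psi)&=j_B(W)+(A-B)|W|^2+\Im\big(\overline{(2W+\psi)}\,\D_A\psi\big)
+\nabla\Im(\overline\psi W).\label{eq:currents}
\end{align}
In particular, $\Delta_A\phi=\Delta\phi+2\ii\nabla\cdot(A\phi)-|A|^2\phi$.

\subsection{Harmonic analysis and Euclidean heat flow}
We use the following standard facts, see \cite[Chapter 2]{BCD11} and
\cite{GIP15}. Multiplication is bounded from $\Cs^\alpha\times\Cs^\beta$ to
$\Cs^\alpha$ if $\alpha\le\beta$ and $\alpha+\beta>0$. The projection $\leray$ is
bounded on $\Cs^\alpha$ and $L^r$, and $L^r\hookrightarrow\Cs^{-\kappa}$. For
$\alpha\le\beta$ and $t\le T$, the operator
$e^{t\Delta}\colon\Cs^\alpha\to\Cs^\beta$ has norm
$\lesssim t^{-(\beta-\alpha)/2}$. By the inequalities of H\"older and Young, the
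Duhamel integral $\I f(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$ therefore satisfies
\begin{equation}\label{eq:schauder}
\begin{aligned}
\|\I f(t)\|_{\Cs^\beta}&\lesssim t^{\theta}\|f\|_{L^p_t\Cs^\alpha}
&&\text{if }\theta:=1-\tfrac1p-\tfrac{\beta-\alpha}2>0,\\
\|\I f\|_{L^p_t\Cs^\beta}&\lesssim\|f\|_{L^p_t\Cs^\alpha}
&&\text{if }\beta-\alpha<2.
\end{aligned}
\end{equation}
If $z=(t,x)$ and we write $\I f(z)=\int\mathfrak p_z f$, then Gaussian bounds for
the heat kernel yield
\begin{equation}\label{eq:kernel-increment}
\|\mathfrak p_z-\mathfrak p_{z'}\|_{L^1}
+\|\nabla\mathfrak p_z-\nabla\mathfrak p_{z'}\|_{L^1}\lesssim|z-z'|^{1/4}.
\end{equation}
We also need the elementary convolution estimate
\begin{equation}\label{eq:convolution}
\sum_{k\in\Z^2}\br{k}^{-\alpha}\br{l-k}^{-\beta}\lesssim\br{l}^{2-\alpha-\beta}
\qquad\text{if }\alpha,\beta<2<\alpha+\beta.
\end{equation}

\begin{lemma}[Null-form estimate]\label{lem:null}
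If $A$ is a connection, then
$\|\nabla\cdot(Av)\|_{\Cs^{-1/2}}\lesssim\|A\|_{\Cs^{-\kappa}}\|v\|_{\Cs^{2/3}}$.
\end{lemma}

\begin{proof}
We have $\nabla\cdot(P_JA\,P_{J'}v)=P_JA\cdot\nabla P_{J'}v$. If $J\not\sim J'$,
this function has frequency $\sim\max(J,J')$, and the right-hand side is
$\lesssim\max(J,J')^{1/3+\kappa}\|A\|_{\Cs^{-\kappa}}\|v\|_{\Cs^{2/3}}$. The sum
of $P_JA\,P_{J'}v$ over $J\sim J'$ is bounded in $\Cs^{2/3-\kappa}$, and for it
we use the left-hand side.
\end{proof}

\subsection{Probability theory}
Let $(\mathcal F_t)$ be the filtration of the noise. A random variable with
values in a Hilbert space has \emph{degree $m$} if it belongs to the sum of the
Wiener chaoses of order at most $m$. Hypercontractivity \cite[Chapter 5]{J97}
gives
\begin{equation}\label{eq:hyper}
\|F\|_p\lesssim_m p^{m/2}\|F\|_1\qquad\text{for all }p\ge1.
\end{equation}
By Markov's inequality, any random variable with $\|F\|_p\lesssim p^{m/2}b$ for
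all $p$ satisfies $\bP(|F|>\lambda b)\lesssim\exp(-c\lambda^{2/m})$.

\begin{lemma}[From pointwise moments to norms]\label{lem:sup}
Let $F$ be a random field of degree $m$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:besov} If $\|P_JF(x)\|_2\le bJ^{-\beta}$ for all dyadic $J$ and
$x\in\T^2$, then $\big\|\|F\|_{\Cs^\alpha}\big\|_p\lesssim p^{m/2}b$ for all
$\alpha<\beta$.
\item\label{it:kolm} Let $F$ be continuous on $[0,t]\times\T^2$, where $t\le T$,
and let $N\geq 1$. If $\|F(z)\|_1\le b$ and
$\|F(z)-F(z')\|_1\le bN^{10}|z-z'|^{1/8}$, then
$\|\sup|F|\|_p\lesssim_\varepsilon p^{m/2}N^\varepsilon b$ for all
$\varepsilon\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $p$ large. For \ref{it:besov}, combine \eqref{eq:hyper} with
Bernstein's inequality
$\|F\|_{\Cs^\alpha}\lesssim\sum_JJ^{\alpha+2/p}\|P_JF\|_{L^p_x}$. For
\ref{it:kolm}, extend $F$ to $[0,T]$ as a constant in time. A geometric mean of
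the two assumptions and \eqref{eq:hyper} give
$\|F(z)-F(z')\|_p\lesssim p^{m/2}bN^\varepsilon|z-z'|^{\varepsilon/80}$.
Kolmogorov's criterion applies, with a constant that is uniform in
$p\ge500/\varepsilon$.
\end{proof}

\section{Covariant monotonicity formula}

The next proposition contains all deterministic information that we need about
the covariant heat equation. Its constants do not depend on the connection.

\begin{proposition}[Covariant monotonicity formula]\label{prop:mono}
Let $A$ be a bounded connection, let $G$ and $H$ be bounded, and let $\psi$ be a
continuous solution of $(\partial_t-\Delta_A)\psi=\D_A\cdot G+H$. Then, in the
sense of distributions,
\begin{align}
(\partial_t-\Delta)|\psi|^2+|\D_A\psi|^2
&\le2\nabla\cdot\Re(\overline\psi G)+|G|^2+2\Re(\overline\psi H),
\label{eq:local-energy}\\
\frac1r\frac{d}{dt}\|\psi\|_{L^r}^r
&\le\int_{\T^2}|\psi|^{r-2}\big(r^2|G|^2+\Re(\overline\psi H)\big)\,dx.
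\label{eq:Lr-energy}
\end{align}
If $G=H=0$, then the diamagnetic inequality
$|\psi(t)|\le e^{(t-s)\Delta}|\psi(s)|$ holds for $s\le t$.
\end{proposition}

\begin{proof}
The function $\psi$ solves the ordinary heat equation with a forcing term in
$L^\infty+\nabla\cdot L^\infty$. Hence, $\psi\in L^2_tH^1$ and
$\partial_t\psi\in L^2_tH^{-1}$, which justifies the chain rule. We obtain
\begin{equation}\label{eq:bochner}
(\partial_t-\Delta)|\psi|^2+2|\D_A\psi|^2
=2\nabla\cdot\Re(\overline\psi G)-2\Re(\overline{\D_A\psi}\cdot G)
+2\Re(\overline\psi H),
\end{equation}
and \eqref{eq:local-energy} follows from Young's inequality. For
\eqref{eq:Lr-energy}, test the equation against $\chi=|\psi|^{r-2}\psi$ and use
Young's inequality together with
\[
\Re(\overline{\D_A\chi}\cdot\D_A\psi)\ge|\psi|^{r-2}|\D_A\psi|^2,
\qquad|\D_A\chi|\le(r-1)|\psi|^{r-2}|\D_A\psi|.
\]
Finally, let $G=H=0$ and $g=(\varepsilon+|\psi|^2)^{1/2}$. Since
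$|\nabla g|\le|\D_A\psi|$, \eqref{eq:bochner} gives $(\partial_t-\Delta)g\le0$.
Now let $\varepsilon\to0$.
\end{proof}

\section{Local theory and gauge covariance}\label{sec:local}

To obtain gauge covariance at the same time as convergence, we consider a
slightly larger family of equations. Let $n\in\Z^2$ satisfy $|n|\le N/4$, and let
$\varrho(k)=\rho((k-n)/N)$. We denote by $(\mathrm{SAH}_{N,n})$ the system
\eqref{eq:SAHN} with $P_{\le N}\zeta$ replaced by $\varrho(-\ii\nabla)\zeta$ and
$\Cg A$ replaced by $\Cg(A+n)$.

\subsection{Stochastic objects}
The linear objects are
\[
X=X_{N,n}=\I\big[\varrho(-\ii\nabla)\zeta\big]\qquad\text{and}\qquad
Y=Y_N=\I\big[\leray P_{\le N}\xi\big].
\]
The Fourier coefficients of $X=\sum_k\widehat X(t,k)\e_k$ are independent,
circularly symmetric Gaussian processes. For $s\le t$, they satisfy
\begin{equation}\label{eq:covariance}
\E\,\widehat X(s,k)\overline{\widehat X(t,k)}=\varrho(k)^2c_k(s)e^{-(t-s)|k|^2},
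\qquad c_k(s)=\frac1{4\pi^2}\int_0^se^{-2s'|k|^2}ds'\lesssim\br{k}^{-2}.
\end{equation}
The current of $X$ is
$j_0(X)=\frac12\sum_{k,k'}(k+k')\widehat X(k)\overline{\widehat X(k')}\e_{k-k'}$.
After subtracting expectations, the terms of this sum are orthogonal. The
covariance of the $(k,k')$-term at times $s$ and $s'$ is bounded by a constant
times
\begin{equation}\label{eq:current-covariance}
\frac{|k|^2+|k'|^2}{\br{k}^2\br{k'}^2}\,e^{-|s-s'|(|k|^2+|k'|^2)}\,
\mathbf 1_{|k|,|k'|\le3N}.
\end{equation}
The expectation is responsible for the constant $\Cg$.

\begin{lemma}[Resonance]\label{lem:resonance}
The expectation $\E j_0(X_{N,n})$ is constant in space and, uniformly in
$|n|\le N/4$, satisfies $\|\E j_0(X_{N,n})-\Cg n\|_{L^1_t}\lesssim|n|^2/N$.
\end{lemma}

\begin{proof}
The expectation is $\sum_k\varrho(k)^2c_k(t)k$, and
$c_k(t)=(1-e^{-2t|k|^2})/(8\pi^2|k|^2)$ for $k\neq0$. We insert
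\[
\varrho(k)^2=\rho^2(k/N)-N^{-1}n\cdot(\nabla\rho^2)(k/N)
+O\big(|n|^2N^{-2}\mathbf 1_{|k|\sim N}\big).
\]
The first term contributes zero by oddness, and the last contributes
$O(|n|^2/N)$. The middle term gives a Riemann sum, which up to an error
$O(|n|/N+|n|e^{-2tN^2})$ equals
\[
-\frac1{8\pi^2}\int_{\R^2}\big(n\cdot\nabla\rho^2(y)\big)\frac{y}{|y|^2}\,dy
=\frac1{8\pi^2}\int_{|\omega|=1}(n\cdot\omega)\,\omega\,d\omega=\frac{n}{8\pi}.
\qedhere
\]
\end{proof}

\begin{definition}[Enhanced data set]
Let $\vartheta_1(t)=\sigma_N^2-\E|X(t)|^2$ and
$\vartheta_2(t)=\mu\sigma_N^2-\E|Y(t)|^2$. Let $\Theta$ be the finite list of all
products $\vartheta_1^m\vartheta_2^{m'}\wick{\Pi}$, where $0\le m,m'\le q$, $\Pi$
is a monomial of degree at most $q$ in $X,\overline X,Y^1,Y^2$, and the Wick
ordering refers to the law of $(X,Y)(t,x)$. For real vector fields $f$, define
\[
\Sc f=\I\Big[4\Re\big(\overline X\,\nabla\I\,\nabla\cdot(fX)\big)
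+(\E|X|^2)f\Big],
\qquad\text{and let}\qquad Q=\I\big[j_0(X)-\Cg n\big]+\Sc Y.
\]
We regard $\Xi_{N,n}=(X,Y,\Theta,Q,\Sc)$ as an element of the Banach space
\[
\mathcal X\subset C_t\Cs^{-\kappa}\times C_t\Cs^{-\kappa}\times
L^{p_0}_t\Cs^{-\kappa}\times C_t\Cs^{1/20}\times
\mathcal L\big(L^{10}_t\Cs^{2\kappa},C_t\Cs^{1/20}\big)
\]
of those tuples for which $Y$ is a connection and $\Sc$ is causal, meaning that
$\Sc f(t)$ only depends on $f|_{[0,t]}$. When $n=0$, we omit it from the
notation.
\end{definition}

\begin{proposition}[Convergence of the enhanced data sets]\label{prop:data}
There is an adapted $\mathcal X$-valued random variable $\Xi$ such that, for all
$n\in\Z^2$, $N\ge4|n|$, and $p\ge1$,
\[
\big\|\|\Xi\|_{\mathcal X}\big\|_p\lesssim p^{q/2}\qquad\text{and}\qquad
\big\|\|\Xi_{N,n}-\Xi\|_{\mathcal X}\big\|_p\lesssim_n p^{q/2}N^{-\delta/2}.
\]
In particular, $\Xi_{N,n}\to\Xi$ almost surely.
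\end{proposition}

\begin{proof}
We prove the second bound for the difference $\Xi_{N,n}-\Xi_{2N}$. The same
estimates without the gain in $N$ bound $\Xi_1$, and the proposition follows by
telescoping. The cutoffs in the two data sets agree unless $|k|\sim N$. Hence,
each term in the Fourier expansion of a difference contains a mode of $X$ or $Y$
with frequency $\sim N$. In second moment estimates, we may therefore gain a
factor $N^{-\delta}$ by bounding the variances of all modes by
$\br{k}^{\delta-2}$.

\emph{Step 1: The linear objects.} The differences of $X$ and $Y$ have frequency
$\sim N$, pointwise variance $O(1)$, and increments $O(N|z-z'|^{1/2})$ in
$L^2(\Omega)$. By Lemma \ref{lem:sup}\ref{it:kolm}, their
$C_t\Cs^{-\kappa}$-norms have moments $\lesssim p^{1/2}N^{-\kappa/2}$.

\emph{Step 2: The list $\Theta$.} We have $\E|X|^2=\sum_k\varrho(k)^2c_k$ and
$\E|Y|^2=\mu\sum_k\rho(k/N)^2c_k+\mu c_0$. The shift by $n$ changes the first sum
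by $O(1/N)$. Since
$\|(8\pi^2)^{-1}\br{k}^{-2}-c_k\|_{L^{p}_t}\lesssim\br{k}^{-2-2/p}$ for
$1\le p<\infty$, the functions $\vartheta_1$ and $\vartheta_2$ are bounded in
$L_t^{2qp_0}$, and their differences are $O(N^{-\delta})$ in this space.

At a fixed time, the difference of two Wick monomials of degree $1\le m\le q$ has
orthogonal Fourier coefficients. By Wick's theorem and \eqref{eq:convolution},
the $l$-th coefficient has second moment
\[
\lesssim N^{-\delta}\sum_{k_1+\dots+k_m=l}\br{k_1}^{\delta-2}\cdots
\br{k_m}^{\delta-2}\lesssim N^{-\delta}\br{l}^{\kappa-2}.
\]
We apply Lemma \ref{lem:sup}\ref{it:besov} with $\beta=-\kappa/2$, and then
Minkowski's and H\"older's inequalities in time.

\emph{Step 3: The current.} Consider the difference of $\I[j_0(X)-\Cg n]$. Its
mean is $O(1/N)$ by Lemma \ref{lem:resonance}. Integrating
\eqref{eq:current-covariance} against $e^{-(2t-s-s')|k-k'|^2}ds\,ds'$, we bound
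its pointwise variance by
\[
\sum_{\max(|k|,|k'|)\sim N}\br{k}^{-2}\br{k'}^{-2}\br{k-k'}^{-2}\lesssim N^{-1}.
\]
Its increments are controlled by \eqref{eq:kernel-increment} and
$\|j_0(X)(z)\|_1\lesssim N^2$. Since its frequencies are $O(N)$, Lemma
\ref{lem:sup}\ref{it:kolm} shows that its $C_t\Cs^{1/20}$-norm has moments
$\lesssim pN^{-1/4}$.

\emph{Step 4: The mean of $\Sc$.} By \eqref{eq:covariance},
$(\E\Sc)f(t)=\Re\int_0^t\Mc(t,s)f(s)\,ds$, where $\Mc(t,s)$ is the Fourier
multiplier with symbol $\sum_k\varrho(k)^2c_k(s)\Mc_k(t-s,m)$, $m\in\Z^2$, and
\[
\Mc_k(t,m)=e^{-t|m|^2}\mathrm{Id}
-4(k+m)^{\otimes2}\int_0^te^{-(t-t')|m|^2-t'\omega}dt',
\qquad\omega=|k|^2+|k+m|^2.
\]
Let $\Mc_k'$ be obtained by replacing $\mathrm{Id}$ with $2k^{\otimes2}/|k|^2$
when $k\ne0$. If $n=0$, this does not change the sum, since the weights are
invariant under rotation of $k$ by a right angle. In general, it changes the sum
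by $O(N^{-1}e^{-(t-s)|m|^2})$.

If $|k|\le4|m|$, then $\omega\ge|m|^2/2$ gives
$|\Mc'_k|\lesssim e^{-t|m|^2/4}$. If $|k|>4|m|$, then the integral equals
$(e^{-t|m|^2}-e^{-t\omega})/(2|k|^2+2k\cdot m)$, the leading terms cancel, and
$|\Mc_k'|\lesssim|m||k|^{-1}e^{-t|m|^2}+e^{-t|k|^2}$. In both cases,
\[
|\Mc_k'(t,m)|\lesssim t^{-3/4}\br{m}^{-5/4}\br{k}^{-1/4}.
\]
Thus, the difference of the two symbols is
$O(N^{-1/4}(t-s)^{-3/4}\br{m}^{-5/4})$. Due to the embeddings
$\Cs^{-\kappa}\hookrightarrow H^{-1/8}$ and $H^{9/8}\hookrightarrow\Cs^{1/20}$,
the difference of $\E\Sc$ has norm $O(N^{-1/4})$ from $L^{10}_t\Cs^{-\kappa}$ to
$C_t\Cs^{1/20}$. Together with Step 1, this also controls $(\E\Sc)Y$.

\emph{Step 5: The fluctuation of $\Sc$.} We have
$(\Sc-\E\Sc)f=4\,\I\big[\Re\int_0^t\Kc(t,s)f(s)\,ds\big]$, where
$\Kc(t,s)f=\sum_m\Kc_m\widehat f(m)$ and
\[
\Kc_m=-\sum_{k,l}k^{\otimes2}e^{-(t-s)|k|^2}\,
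\wick{\overline{\widehat X(t,k-l)}\,\widehat X(s,k-m)}\;\e_l.
\]
For fixed $m$, the terms are orthogonal. From now on, let $\Kc$ denote the
difference of the two kernels. Using
$|k|^4e^{-2(t-s)|k|^2}\lesssim(t-s)^{\kappa/2-2}\br{k}^\kappa$, $2\delta<\kappa$,
and \eqref{eq:convolution} first in $m$ and then in $k$, we obtain
\begin{equation}\label{eq:HS}
\sum_m\frac{\E|\widehat{\Kc_m}(l)|^2}{\br{m}^{2\kappa}}
\lesssim N^{-\delta}\sum_{k,m}
\frac{|k|^4e^{-2(t-s)|k|^2}}{\br{m}^{2\kappa}\br{k-m}^{2-\delta}\br{k-l}^{2-\delta}}
\lesssim N^{-\delta}(t-s)^{\frac\kappa2-2}.
\end{equation}
We apply Lemma \ref{lem:sup}\ref{it:besov} with $\beta=-1$ to the $\ell^2$-valued
field $(\br{m}^{-\kappa}\Kc_m)_m$. By Cauchy-Schwarz in $m$, it follows that
\[
g(t,s):=(t-s)^{1-\frac\kappa4}\|\Kc(t,s)\|_{H^\kappa\to\Cs^{-1-\kappa}}
\qquad\text{satisfies}\qquad\|g(t,s)\|_p\lesssim pN^{-\delta/2}.
\]
The measure $d\nu=(t-s)^{\kappa/4-1}ds\,dt$ on $\{0<s<t<T\}$ has bounded marginal
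densities. Jensen's and H\"older's inequalities give
\[
\Big\|\int_0^t\Kc(t,s)f(s)\,ds\Big\|_{L^8_t\Cs^{-1-\kappa}}
\lesssim\|g\|_{L^{40}(\nu)}\|f\|_{L^{10}_tH^\kappa}.
\]
Since $\Cs^{2\kappa}\hookrightarrow H^\kappa$ and $\I$ maps
$L^8_t\Cs^{-1-\kappa}$ to $C_t\Cs^{1/20}$, Minkowski's inequality yields the
bound for $\Sc-\E\Sc$.

It remains to treat $(\Sc-\E\Sc)Y$. The modes of $Y$ are orthogonal and
independent of $X$. Therefore, the Fourier coefficients of the difference of the
two fields $\Kc(t,s)Y(s)$ are orthogonal, and their second moments are bounded by
the middle expression in \eqref{eq:HS} with the better weight $\br{m}^{2-\delta}$
in place of $\br{m}^{2\kappa}$. These fields have degree $3\le q$, and we
conclude by Lemma \ref{lem:sup}\ref{it:besov}, Minkowski's inequality, and
\eqref{eq:schauder}.
\end{proof}

\subsection{The fixed point problem}
We write a solution of $(\mathrm{SAH}_{N,n})$ as $A=Y+a$ and $\phi=X+v$, and set
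\[
F=f_N(\phi)-|A|^2\phi\qquad\text{and}\qquad F'=\big(|\phi|^2-\E|X|^2-\Cg\big)A.
\]
By \eqref{eq:hermite} and the independence of $X$ and $Y$, the expressions $AX$,
$F$, and $F'$ are polynomials of degree at most $q$ in $(a,v,\overline v)$. Their
coefficients are linear functions of $\Theta$ that do not involve $N$ or $n$. We
use these polynomials to define $AX$, $F$, and $F'$ for every element of
$\mathcal X$. By \eqref{eq:currents} with $A=B=0$ and by $\leray\nabla=0$, the
system $(\mathrm{SAH}_{N,n})$ is equivalent to
\begin{align}
v&=w+2\ii\,\I\,\nabla\cdot(AX),\label{eq:v}\\
w&=e^{t\Delta}\phi_0+\I\big[2\ii\nabla\cdot(Av)+F\big],\label{eq:w}\\
a&=e^{t\Delta}A_0-\leray\Big(Q+\Sc a
+\I\big[2\Im(\overline X\nabla w)+\Im(\overline v\nabla v)+F'\big]\Big).
\label{eq:a}
\end{align}
In deriving \eqref{eq:a} from the equation for $A$, we only inserted
\eqref{eq:v} into $2\Im(\overline X\nabla v)$.

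The system \eqref{eq:v}--\eqref{eq:a} makes sense for all data
$\Dc=(A_0,\phi_0,\Xi)\in\Cs^{-\kappa}\times\Cs^{-\kappa}\times\mathcal X$, where
$A_0$ is a connection. Indeed, the product estimate, Lemma \ref{lem:null}, and
\eqref{eq:schauder} give the following multilinear bounds.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $a,v\in L^{p_0}_t\Cs^{2\kappa}$, then
$AX,Av,F,F'\in L^{10}_t\Cs^{-\kappa}$. Both $\I$ and $\I\nabla$ map this space to
$C_t\Cs^{2/3}$.
\item\label{E2} If $A\in L^{10}_t\Cs^{-\kappa}$ is a connection and
$v\in L^{5/2}_t\Cs^{2/3}$, then $\nabla\cdot(Av)\in L^2_t\Cs^{-1/2}$. The
operator $\I$ maps this space to $C_t\Cs^{1/20}\cap L^2_t\Cs^{5/4}$.
\item\label{E3} If $v\in L^{5/2}_t\Cs^{2/3}$ and $w\in L^{3/2}_t\Cs^{5/4}$, then
$\overline X\nabla w,\overline v\nabla v\in L^{5/4}_t\Cs^{-1/3}$. The operator
$\I$ maps this space to $C_t\Cs^{1/20}$.
\end{enumerate}
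Moreover, $e^{t\Delta}$ maps $\Cs^{-\kappa}$ to
$L^{p_0}_t\Cs^{2\kappa}\cap L^{5/2}_t\Cs^{2/3}\cap L^{3/2}_t\Cs^{5/4}$.

Our unknown is $u=(u_1,u_2)=(a,v)-e^{t\Delta}(A_0,\phi_0)\in C_t\Cs^{2\kappa}$,
where $u_1$ is a connection. Given $u$, we first define
\[
v'=e^{t\Delta}\phi_0+\I\big[2\ii\nabla\cdot(AX+Av)+F\big].
\]
Next, we define $w$ by \eqref{eq:w}, with $\nabla\cdot(Av')$ in place of
$\nabla\cdot(Av)$. Finally, we let $a'$ be the right-hand side of \eqref{eq:a},
with $\overline{v'}\nabla v'$ in place of $\overline v\nabla v$. The fixed points
of
\[
\Gamma(\Dc,u)=(a',v')-e^{t\Delta}(A_0,\phi_0)
\]
are exactly the solutions of \eqref{eq:v}--\eqref{eq:a}. By \ref{E1}--\ref{E3},
$\Gamma$ is a causal polynomial map of degree at most $d$. More precisely, if
$R\geq1$ bounds the norms of $\Dc,\Dc'$ and the $C_t\Cs^{2\kappa}$-norms of
$u,u'$, then
\begin{align}
\|\Gamma(\Dc,u)(t)\|_{\Cs^{1/20}}
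&\lesssim\|\Xi\|_{\mathcal X}+t^{\frac1{120}}R^d,\label{eq:Gamma-bound}\\
\|\Gamma(\Dc,u)(t)-\Gamma(\Dc',u')(t)\|_{\Cs^{1/20}}
&\lesssim R^d\big(\|\Dc-\Dc'\|+\|u-u'\|_{L^{p_0}([0,t];\Cs^{2\kappa})}\big).
\label{eq:Gamma-lip}
\end{align}
The factor $t^{1/120}$ comes from \eqref{eq:schauder} and, for the term $\Sc a$,
from H\"older's inequality in time.

\begin{proposition}[Local well-posedness]\label{prop:lwp}
Let $\pi_R$ be the radial retraction of $\Cs^{2\kappa}$ onto its ball of radius
$R$. For every $\Dc$, the equation $u=\Gamma(\Dc,\pi_Ru)$ has a unique solution
$u_R\in C_t\Cs^{2\kappa}$, which depends continuously and causally on $\Dc$.

Call $\Dc$ \emph{regular} if $\|u_R\|_{C_t\Cs^{2\kappa}}<R$ for some $R$. The
regular data form an open set. On this set, \eqref{eq:v}--\eqref{eq:a} has a
unique solution on $[0,T]$, and $(A,\phi)\in C_t\Cs^{-\kappa}$ depends
continuously on $\Dc$.
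\end{proposition}

\begin{proof}
The retraction is bounded and $2$-Lipschitz. After raising \eqref{eq:Gamma-lip}
to the power $p_0$, Picard iteration converges on all of $[0,T]$, and Gronwall's
inequality gives uniqueness and continuity. The remaining claims follow, since
every fixed point of $\Gamma(\Dc,\cdot)$ equals $u_R$ for all large $R$.
\end{proof}

\subsection{Convergence and gauge covariance}
From now on, $\Xi$ is the limit from Proposition \ref{prop:data}, and $X$ and $Y$
without subscripts denote its first two components.

\begin{corollary}\label{cor:soft}
Suppose that $(A_0,\phi_0,\Xi)$ is almost surely regular for every $T$ and all
deterministic initial data in $\Cs^{-\kappa}$. Then, for all such data, the
convergence statement and part \ref{it:cov} of Theorem \ref{thm:main} hold, and
the limit is a Markov process.
\end{corollary}

\begin{proof}
Convergence follows from Propositions \ref{prop:data} and \ref{prop:lwp}. If
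$(A_N,\phi_N)$ solves \eqref{eq:SAHN}, then $(A_N-n,\e_n\phi_N)$ solves
$(\mathrm{SAH}_{N,n})$ with data $(A_0-n,\e_n\phi_0)$ and noise
$(\xi,\e_n\zeta)$. This noise has the same law as $(\xi,\zeta)$, and the limit in
Proposition \ref{prop:data} does not depend on $n$. Letting $N\to\infty$ gives
\ref{it:cov}.

After a time $s$, the pair $(A_N,\phi_N)$ solves \eqref{eq:SAHN} with the shifted
noise, which is independent of $\mathcal F_s$. By Fubini's theorem, the data
consisting of $(A,\phi)(s)$ and the enhanced shifted noise are almost surely
regular. By Proposition \ref{prop:lwp}, the flow property passes to the limit,
and the Markov property follows.
\end{proof}

\section{Covariant stochastic heat equation}

\begin{proof}[Proof of Theorem \ref{thm:cshe}]
We write $\mathcal J=j_B(W)-\Cg B$.

\emph{Step 1: The variance of $W$.} By the diamagnetic inequality, the
fundamental solution $p_B(s,y;t,x)$ of $\partial_t-\Delta_B$ is dominated by the
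heat kernel. As a function of $y$, it therefore has $L^1$-norm at most $1$ and
$L^2$-norm $O((t-s)^{-1/2})$. Since $B$ is deterministic, the It\^o isometry and
Bernstein's inequality give
\begin{equation}\label{eq:variance}
\E|W(t,x)|^2=\int_0^t\|P_{\le L}\,p_B(s,\cdot\,;t,x)\|_{L^2}^2\,ds
\lesssim\int_0^t\min\Big(L^2,\frac1{t-s}\Big)ds\lesssim\log L.
\end{equation}

\emph{Step 2: Localization.} Let $\lambda=K^{-1/2}\tau^{1/4}$, so that
$K^{-1}\le\lambda\le\tau^{1/2}$. Let $\I_\lambda$ be the Duhamel operator of
$\partial_t-\Delta+\lambda^{-2}$. We claim that, for all
$z=(t,x)\in(0,\tau]\times\T^2$,
\begin{equation}\label{eq:local-current}
\E|\I_\lambda\mathcal J(z)|\lesssim\lambda^2\beta(t)\log L,
\qquad\text{where}\qquad\beta(t)=\lambda^{-1}+K\min\big(1,\lambda t^{-1/2}\big).
\end{equation}
Fix $z$, write $\beta=\beta(t)$, and let $\mathsf d(s,y)=|t-s|^{1/2}+|x-y|$. The
kernel $\mathfrak k\geq0$ of $f\mapsto\I_\lambda f(z)$ satisfies
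\begin{equation}\label{eq:massive-kernel}
\int\mathfrak k\,(1+\mathsf d/\lambda)^2\lesssim\lambda^2
\qquad\text{and}\qquad
\int|\nabla\mathfrak k|\,(1+\mathsf d/\lambda)\lesssim\lambda.
\end{equation}
Choose $n\in\Z^2$ with $|B(z)-n|\le1$, and let $b=B-n$. The heat flow satisfies
$|B|\le K$, $|\nabla B(s)|\lesssim Ks^{-1/2}$, and
$|\partial_sB(s)|\lesssim K/s$. Hence, on $[0,t]\times\T^2$,
\begin{equation}\label{eq:oscillation}
|b|\lesssim1+K\min\big(1,t^{-1/2}\mathsf d\big)
\lesssim\beta\,(1+\mathsf d/\lambda).
\end{equation}

\emph{Step 3: Freezing the connection.} Let $W_n$ solve \eqref{eq:cshe} with the
constant connection $n$, and let $U=W-W_n$. The bound \eqref{eq:variance} holds
for $W_n$, and hence also for $U$. By \eqref{eq:laplacians},
\[
(\partial_t-\Delta_B)U=2\ii\,\D_B\cdot(bW_n)+|b|^2W_n,\qquad U(0)=0.
\]
We add $\lambda^{-2}|U|^2$ to both sides of \eqref{eq:local-energy}, apply
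$\I_\lambda$, and take expectations. Using \eqref{eq:variance},
\eqref{eq:massive-kernel}, \eqref{eq:oscillation}, and $\lambda\beta\ge1$, we
obtain
\begin{equation}\label{eq:caccioppoli}
\I_\lambda\big[\E|\D_BU|^2\big](z)
\lesssim\big(1+\lambda\beta+\lambda^2\beta^2\big)\log L
\lesssim\lambda^2\beta^2\log L.
\end{equation}
By \eqref{eq:currents},
\[
\mathcal J=\big(j_n(W_n)-\Cg n\big)+b\big(|W_n|^2-\Cg\big)
+\Im\big(\overline{(W+W_n)}\,\D_BU\big)+\nabla\Im\big(\overline UW_n\big).
\]
The second and fourth terms contribute $O(\lambda^2\beta\log L)$ and
$O(\lambda\log L)$ to \eqref{eq:local-current}. The third term contributes
$O(\lambda^2\beta\log L)$ by Cauchy-Schwarz and \eqref{eq:caccioppoli}.

For the first term, note that $|n|\le2K\le L/4$ and that $\e_nW_n$ is the object
$X_{L,n}$ built from the white noise $\e_n\zeta$. Thus, $j_n(W_n)$ has the law of
$j_0(X_{L,n})$. By Lemma \ref{lem:resonance}, the mean of the first term
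contributes $O(K^2/L)=O(\lambda)$. By \eqref{eq:current-covariance} with $s=s'$,
each Fourier coefficient of its fluctuation has variance $O(\log L)$. The
fluctuation therefore contributes at most a constant times
\[
\int_0^te^{-s/\lambda^2}\Big(\sum_{l\in\Z^2}e^{-2s|l|^2}\log L\Big)^{1/2}ds
\lesssim\lambda\log L.
\]
This proves \eqref{eq:local-current}.

\emph{Step 4: Conclusion.} The resolvent identity
$\I=\I_\lambda+\lambda^{-2}\I\,\I_\lambda$ and \eqref{eq:local-current} yield
\[
\E|\I\mathcal J(z)|
\lesssim\Big(\lambda^2\beta(t)+\int_0^\tau\beta(s)\,ds\Big)\log L
\lesssim\Big(\frac\tau\lambda+K\lambda\tau^{\frac12}\Big)\log L
=2K^{\frac12}\tau^{\frac34}\log L.
\]
The fields $W$ and $\I\mathcal J$ have degrees one and two, and
$K^{1/2}\tau^{3/4}\ge L^{-1}$. By Lemma \ref{lem:sup}\ref{it:kolm}, it only
remains to bound their increments in $L^1(\Omega)$ by $O(L^2|z-z'|^{1/8})$. For
$W=X_L+\I[2\ii\nabla\cdot(BW)-|B|^2W]$, this follows from
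\eqref{eq:kernel-increment} and \eqref{eq:variance}. For $\I\mathcal J$, It\^o's
formula gives
\[
(\partial_t-\Delta)\E|W|^2+2\,\E|\D_BW|^2
=\frac1{4\pi^2}\sum_k\rho(k/L)^2\lesssim L^2,
\]
so that $\I[\E|\D_BW|^2]\lesssim L^2$. The bound now follows from
\eqref{eq:kernel-increment}, \eqref{eq:variance}, and Cauchy-Schwarz with the
weight $|\mathfrak p_z-\mathfrak p_{z'}|$.
\end{proof}

\section{Covariant estimates for the Abelian-Higgs equations}\label{sec:AH}

We abbreviate
\[
V(A,\phi)=\max\big(\|A\|_{\Cs^{-\kappa}}^\gamma,\|\phi\|_{\Cs^{-\kappa}}\big)
\qquad\text{and}\qquad
V_\Gc(A,\phi)=\max\big(\|A\|_{\Gc}^\gamma,\|\phi\|_{\Gc}\big).
\]
In this section, the initial data are deterministic elements of $\Cs^{-\kappa}$
with $V(A_0,\phi_0)\le M$. We assume that $M\ge M_0(q,\mu,\kappa,r,T)$ is large
enough to absorb implicit constants, and set
\begin{equation}\label{eq:scales}
\Lambda=M^{\frac1{100q}},\qquad R=M^4,\qquad h=M^{-500d},\qquad\tau=M^{-2},
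\qquad t_k=h+k\tau.
\end{equation}
We also let $L$ be the smallest dyadic number with $L\ge M^{24d/\delta}$. The
number $\Lambda$ bounds the stochastic objects, and its powers are negligible.
The time $h$ allows the rough initial data to become bounded. The assumption on
$\kappa$ ensures that
\begin{equation}\label{eq:kappa-small}
h^{-\kappa}\le\Lambda^{1/2}\qquad\text{and}\qquad M^{1200d\kappa}\le\Lambda.
\end{equation}

\subsection{Probabilistic hypothesis}
Let $u=u_R$ be the adapted process from Proposition \ref{prop:lwp}, and let
\[
t_*=T\wedge\inf\{t:\|u(t)\|_{\Cs^{2\kappa}}\ge R\}.
\]
On $[0,t_*]$, the pair $(a,v)=e^{t\Delta}(A_0,\phi_0)+u$ solves
\eqref{eq:v}--\eqref{eq:a}. On $[h,t_*]$, we have
$|a|\lesssim h^{-\kappa}M^{7/2}+R\lesssim M^4$. For $t\in[t_k,t_{k+1}]$, we define
\[
B_k(t)=\mathbf 1_{t_k<t_*}\,e^{(t-t_k)\Delta}a(t_k),\qquad
(\partial_t-\Delta_{B_k})W_k=P_{\le L}\zeta,\qquad W_k(t_k)=0,
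\]
and let $\I^{(k)}$ be the Duhamel operator with initial time $t_k$.

\begin{hypothesis}[Probabilistic hypothesis]\label{hyp}
It holds that
\[
\|\Xi\|_{\mathcal X}\le\Lambda,\qquad\|\Xi-\Xi_L\|_{\mathcal X}\le M^{-6d},
\qquad\|X_L\|_{L^\infty_{t,x}}+\|Y_L\|_{L^\infty_{t,x}}\le\Lambda.
\]
Furthermore, for all $k\ge0$ with $t_k<T$, we have on $[t_k,t_{k+1}]\times\T^2$
that
\[
|W_k|\le\Lambda\qquad\text{and}\qquad
\big|\I^{(k)}\big[j_{B_k}(W_k)-\Cg B_k\big]\big|\le M.
\]
\end{hypothesis}

\begin{lemma}\label{lem:probability}
Hypothesis \ref{hyp} fails with probability at most $\exp(-M^{1/(100q^2)})$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, independent of $M$, such that
$L^\varepsilon\lesssim\Lambda^{1/2}$. For the first two conditions, we use
Proposition \ref{prop:data} and $L^{-\delta/2}\le M^{-12d}$. For the third, we
use Lemma \ref{lem:sup}\ref{it:kolm} and the variance bound $O(\log L)$. The
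connection $B_k$ is $\mathcal F_{t_k}$-measurable. Conditionally on
$\mathcal F_{t_k}$, we may thus apply Theorem \ref{thm:cshe} with $K=M^{9/2}$,
for which $K^{1/2}\tau^{3/4}=M^{3/4}$. Altogether, there are $O(M^2)$ conditions,
and each fails with probability $\lesssim\exp(-c\Lambda^{2/q})$.
\end{proof}

The rest of this section is deterministic, and we assume Hypothesis \ref{hyp}. By
\eqref{eq:Gamma-bound} and $h^{1/120}R^d\le1$,
\begin{equation}\label{eq:crude}
\|u\|_{\Cs^{1/20}}\lesssim\Lambda\ \text{ on }[0,h],\qquad
\|u\|_{\Cs^{1/20}}+\|(a,v)\|_{\Cs^{1/20}}\lesssim M^{20d}\ \text{ on }[h,T].
\end{equation}
In particular, $t_*>h$. The second bound is crude, but it makes all norms of
regularity close to zero comparable. Indeed, $\Cs^{2\kappa}$ interpolates between
$\Cs^{-\kappa}\supset L^r$ and $\Cs^{1/20}$, with weight at most $60\kappa$ on
the latter space. By \eqref{eq:kappa-small},
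\begin{equation}\label{eq:interpolation}
\|f\|_{\Cs^{1/20}}\lesssim M^{20d}\qquad\Longrightarrow\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{\Cs^{2\kappa}}\lesssim\Lambda\big(1+\|f\|_{L^r}\big).
\end{equation}

\subsection{Ansatz}
We keep the unknowns $a$ and $w$ of the singular solution, but rebuild the fields
from the regularized noise:
\[
\tA=Y_L+a,\qquad\tv=w+2\ii\,\I\,\nabla\cdot(\tA X_L),\qquad\tphi=X_L+\tv.
\]

\begin{lemma}[Approximate solution]\label{lem:approximate}
On $[0,t_*]$, it holds that
\begin{align}
a&=e^{t\Delta}A_0-\leray\I\big[j_{\tA}(\tphi)-\Cg\tA\big]+\Ec_A,
\label{eq:approx-A}\\
(\partial_t-\Delta)(\tphi-\Ec_\phi)
&=(\Delta_{\tA}-\Delta)\tphi+f_L(\tphi)+P_{\le L}\zeta,\label{eq:approx-phi}
\end{align}
where $\|(\tv-v,\Ec_A,\Ec_\phi)\|_{L^\infty_{t,x}}
+\|\nabla\Ec_\phi\|_{L^2_tL^\infty_x}\le M^{-9}$.
\end{lemma}

\begin{proof}
By \eqref{eq:v} and \ref{E1}, the difference $\tv-v$ is $O(RM^{-6d})$ in
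$C_t\Cs^{2/3}$. In the right-hand sides of \eqref{eq:w} and \eqref{eq:a}, replace
$(\Xi,v)$ by $(\Xi_L,\tv)$ and leave $a$ and $w$ unchanged. Let $\Ec_\phi$ and
$\Ec_A$ be the old right-hand sides minus the new ones. The norms of $v$ and $w$
in \ref{E2} and \ref{E3} are $O(R^d)$. By \ref{E1}--\ref{E3}, both errors are
therefore $O(R^{d+1}M^{-6d})=O(M^{-12})$ in $C_t\Cs^{1/20}$, and $\Ec_\phi$ obeys
the same bound in $L^2_t\Cs^{5/4}$.

By definition, $(\Xi_L,\tv)$ satisfies \eqref{eq:v} exactly. Since $\Xi_L$ is
built from the smooth fields $X_L$ and $Y_L$, we can reverse the algebra that led
to \eqref{eq:v}--\eqref{eq:a}. This gives \eqref{eq:approx-A} and
\eqref{eq:approx-phi}.
\end{proof}

\subsection{Estimates on one time step}
We can now state and prove the main estimate of this section.

\begin{proposition}[One time step]\label{prop:step}
Let Hypothesis \ref{hyp} hold, let $t_k<t_*$, and assume that
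$\|\tphi(t_k)\|_{L^r}\le\Lambda M$. Then, for all $t\in[t_k,t_{k+1}\wedge t_*]$,
\begin{align}
\|a(t)-e^{(t-t_k)\Delta}a(t_k)\|_{L^\infty}&\le M^{5/4},\label{eq:step-A}\\
\|\tphi(t)\|_{L^r}&\le\max\Big(\|\tphi(t_k)\|_{L^r}-M^{5/2}(t-t_k),\,M^{9/10}\Big)
+C\Lambda.\label{eq:step-phi}
\end{align}
\end{proposition}

\begin{proof}
We write $B=B_k$ and $W=W_k$, and define the remainders
\[
Z=a-B\qquad\text{and}\qquad\psi=\tphi-W-\Ec_\phi.
\]
The functions $\psi$, $\tphi$, and $v$ differ pointwise by $O(\Lambda)$. Since
$Z$ is continuous and $Z(t_k)=0$, we may argue by continuity. We thus work on an
interval $[t_k,t']$ on which $|Z|\le M^{5/4}$, prove \eqref{eq:step-phi} there,
and improve the bound on $Z$. On this interval,
$|\tA-B|=|Y_L+Z|\lesssim M^{5/4}$ and $|\tA|\lesssim M^4$.

\emph{Step 1: Estimate of $\psi$.} By \eqref{eq:approx-phi} and
\eqref{eq:laplacians},
\[
(\partial_t-\Delta_{\tA})\psi
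=(\Delta_{\tA}-\Delta_B)W+(\Delta_{\tA}-\Delta)\Ec_\phi+f_L(\tphi)
=\D_{\tA}\cdot G+H,
\]
where
\[
G=2\ii\big((\tA-B)W+\tA\,\Ec_\phi\big)\qquad\text{and}\qquad
H=|\tA-B|^2W+|\tA|^2\Ec_\phi+f_L(\tphi).
\]
We have $|G|\lesssim\Lambda M^{5/4}$. Since $|\tphi-\psi|+\sigma_L\lesssim\Lambda$
and $q\ge3$, Young's inequality gives
\begin{equation}\label{eq:damping}
\Re(\overline\psi H)\le-\tfrac12|\psi|^{q+1}+C\Lambda^{q+1}
+C\Lambda M^{5/2}|\psi|\le-\tfrac14|\psi|^4+CM^{7/2}.
\end{equation}
By \eqref{eq:Lr-energy} and H\"older's inequality, $y=\|\psi\|_{L^r}$ satisfies
$\frac1r(y^r)'\le CM^{7/2}y^{r-2}-cy^{r+2}$. Hence, $y'\le-M^{5/2}$ whenever
$y\ge M^{9/10}$, which proves \eqref{eq:step-phi}.

\emph{Step 2: Estimate of $\D_{\tA}\psi$.} Step 1 shows that
$\|v\|_{L^r}\lesssim\Lambda M$. Applying \eqref{eq:interpolation} to $v$, we
obtain $|\psi|+|\tphi|\lesssim\Lambda^2M$. We now apply $\I^{(k)}$ to
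\eqref{eq:local-energy} and use \eqref{eq:damping}. This gives the pointwise
bound
\begin{equation}\label{eq:Dpsi}
\I^{(k)}|\D_{\tA}\psi|^2\lesssim\|\psi\|_{L^\infty}^2
+\tau^{\frac12}\|\psi\|_{L^\infty}\|G\|_{L^\infty}+\tau M^{7/2}
\lesssim\Lambda^4M^2.
\end{equation}
By Lemma \ref{lem:approximate}, we also have
$\I^{(k)}|\D_{\tA}\Ec_\phi|^2\lesssim1$.

\emph{Step 3: Estimate of $Z$.} By \eqref{eq:approx-A}, \eqref{eq:currents}, and
$\leray\nabla=0$, the remainder $Z$ equals
\[
-\leray\I^{(k)}\Big[\big(j_B(W)-\Cg B\big)+(\tA-B)\big(|W|^2-\Cg\big)
+\Im\big(\overline{(W+\tphi)}\,\D_{\tA}(\psi+\Ec_\phi)\big)\Big]
\]
up to an error $O(M^{-9})$ in $L^\infty$. The Duhamel integrals of the first two
terms are pointwise bounded by $M$ and $O(\tau\Lambda^2M^{5/4})$. By
Cauchy-Schwarz and \eqref{eq:Dpsi}, that of the third term is
$O(\tau^{1/2}\cdot\Lambda^2M\cdot\Lambda^2M)=O(\Lambda^4M)$. Since $\leray$ is
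bounded on $L^r$, it follows that $\|Z\|_{L^r}\lesssim\Lambda^4M$. Finally,
\eqref{eq:crude} and \eqref{eq:interpolation} give
$\|Z\|_{L^\infty}\lesssim\Lambda^5M$, which is at most $\frac12M^{5/4}$.
\end{proof}

\section{Decay estimates for the Abelian-Higgs equations}

\subsection{Estimates on unit time-scales}
Summing Proposition \ref{prop:step} over the time steps leads to the following
estimate. Here and below, the term $\mathbf 1_{t<1}\|\phi_0\|_{L^r}$ is zero for
$t\ge1$, even if $\phi_0\notin L^r$.

\begin{proposition}[Sublinear deviation from the heat flow]\label{prop:unit}
In the setting of Section \ref{sec:AH}, let Hypothesis \ref{hyp} hold. Then
$(A_0,\phi_0,\Xi)$ is regular and, for all $t\in[0,T]$,
\begin{equation}\label{eq:unit}
\|a(t)-e^{t\Delta}A_0\|_{L^\infty}\lesssim M^{13/4}\qquad\text{and}\qquad
\|v(t)\|_{L^r}\lesssim M^{9/10}+\mathbf 1_{t<1}\|\phi_0\|_{L^r}.
\end{equation}
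\end{proposition}

\begin{proof}
For $t\le h$, both bounds follow from \eqref{eq:crude}. By \eqref{eq:crude} and
\eqref{eq:kappa-small},
\[
\|\tphi(h)\|_{L^r}\le\|e^{h\Delta}\phi_0\|_{L^r}+C\Lambda
\le\min\big(\|\phi_0\|_{L^r}+C\Lambda,\ \Lambda M\big).
\]
Over a full step, the decrease $M^{5/2}\tau=M^{1/2}$ in \eqref{eq:step-phi} is
much larger than the error $C\Lambda$. By induction, Proposition \ref{prop:step}
applies whenever $t_k<t_*$, and
\[
\|\tphi(t_k)\|_{L^r}
\le\max\Big(\|\tphi(h)\|_{L^r}-\tfrac12kM^{1/2},\ 2M^{9/10}\Big)\le\Lambda M.
\]
If $t_{k+1}\ge1$, then $k\ge M^2/2$, and the maximum equals $2M^{9/10}$. Together
with \eqref{eq:step-phi}, this proves the second bound in \eqref{eq:unit} on
$[0,t_*]$.

By \eqref{eq:step-A} and the maximum principle, the $L^\infty$-norm of
$u_1=a-e^{t\Delta}A_0$ increases by at most $M^{5/4}$ in each of the $O(M^2)$
steps. This proves the first bound on $[0,t_*]$. In particular,
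$\|u\|_{L^r}\lesssim M^{13/4}$ on $[0,t_*]$, and \eqref{eq:interpolation} gives
$\|u\|_{\Cs^{2\kappa}}\lesssim\Lambda M^{13/4}\ll R$. Therefore, $t_*=T$ and the
data are regular.
\end{proof}

\begin{corollary}[Moment estimate]\label{cor:moments}
For all deterministic initial data in $\Cs^{-\kappa}$, the triple
$(A_0,\phi_0,\Xi)$ is almost surely regular. For all $t\in[0,T]$ and $p\ge1$,
\[
\Big\|\,\|A(t)-e^{t\Delta}A_0\|_{\Cs^{-\kappa}}^\gamma+\|\phi(t)\|_{\Gc}\Big\|_p
\le\tfrac14V(A_0,\phi_0)+C\,\mathbf 1_{t<1}\|\phi_0\|_{L^r}+Cp^{100q^2}.
\]
\end{corollary}

\begin{proof}
Let $M_*$ be the smallest dyadic $M\ge\max(M_0,V(A_0,\phi_0))$ for which
Hypothesis \ref{hyp} holds. By Lemma \ref{lem:probability}, $M_*$ is almost
surely finite and $\|M_*\|_p\lesssim V(A_0,\phi_0)+p^{100q^2}$. We apply
Proposition \ref{prop:unit} with $M=M_*$ and use
$\|v\|_{\Gc}\lesssim\|v\|_{L^r}$. Since
$\frac{13}4\gamma=\frac{13}{14}>\frac9{10}$, the random variable in question is
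bounded by a constant times
\[
M_*^{13/14}+\mathbf 1_{t<1}\|\phi_0\|_{L^r}
+\|Y(t)\|_{\Cs^{-\kappa}}^\gamma+\|X(t)\|_{\Gc}.
\]
For the first term, we use $M_*^{13/14}\le\varepsilon M_*+C_\varepsilon$ with
$\varepsilon$ small. The third term is controlled by Proposition
\ref{prop:data}. For the last term, \eqref{eq:convolution} gives
\[
\E|P_J(\e_nX)(t,x)|^2
\lesssim J^\kappa\sum_k\br{k}^{-\kappa}\br{k-n}^{\frac\kappa2-2}
\lesssim J^\kappa\br{n}^{-\kappa/2}.
\]
By Lemma \ref{lem:sup}\ref{it:besov}, we have
$\big\|\|\e_nX(t)\|_{\Cs^{-\kappa}}\big\|_p\lesssim p^{1/2}\br{n}^{-\kappa/4}$.
For $p\ge12/\kappa$, we sum the $p$-th powers over $n$ and obtain
$\big\|\|X(t)\|_{\Gc}\big\|_p\lesssim p^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By conditioning, we may assume that the initial data are deterministic. Since $T$
was arbitrary, Corollaries \ref{cor:soft} and \ref{cor:moments} give the global
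convergence, the gauge covariance \ref{it:cov}, and the Markov property.

We write $V(t)$ and $V_\Gc(t)$ for the values of $V$ and $V_\Gc$ at
$(A,\phi)(t)$. By the spectral gap of $\Delta$, we can fix $T\ge2$ such that, for
all $t\ge T/2$ and all $A_0$, the distance in $\Cs^{-\kappa}$ from
$e^{t\Delta}A_0$ to its mean is at most $4^{-1/\gamma}\|A_0\|_{\Cs^{-\kappa}}$.
The mean lies within distance one of $\Z^2$, so that
$\|e^{t\Delta}A_0\|_{\Gc}^\gamma\le\frac14V(0)+C$. For $t\in[T/2,T]$ and all
initial data in $\Cs^{-\kappa}$, Corollary \ref{cor:moments} now gives
\begin{equation}\label{eq:one-period}
\|V(t)\|_p\le2V(0)+Cp^{100q^2}\qquad\text{and}\qquad
\|V_\Gc(t)\|_p\le\tfrac12V(0)+Cp^{100q^2}.
\end{equation}
By \ref{it:cov} and the gauge invariance of the law of $\zeta$, the law of
$V_\Gc(t)$ does not change if the initial data are gauge transformed. Since
$\inf_nV(A_0+n,\e_{-n}\phi_0)\le V_\Gc(0)$, we may replace $V(0)$ by $V_\Gc(0)$
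in the second inequality.

Every $t\ge T/2$ is a sum of $m=\lceil t/T\rceil$ equal numbers in $[T/2,T]$.
Iterating \eqref{eq:one-period} by means of the Markov property and Minkowski's
inequality, we obtain
\[
\|V(t)\|_p\le2^m\big(V(0)+Cp^{100q^2}\big)\qquad\text{and}\qquad
\|V_\Gc(t)\|_p\le2^{-m}V_\Gc(0)+2Cp^{100q^2}.
\]
As $\|\phi_0\|_{\Cs^{-\kappa}}\le\|\phi_0\|_{\Gc}\lesssim\|\phi_0\|_{L^r}$, this
proves \ref{it:exp} and \ref{it:unif} for $t\ge T/2$. For $t\le T/2$, Corollary
\ref{cor:moments} gives
\[
\|V(t)\|_p+\|V_\Gc(t)\|_p
\lesssim\|A_0\|_{\Cs^{-\kappa}}^\gamma+\|\phi_0\|_{L^r}+p^{100q^2}.
\]
This is \ref{it:exp}. Taking the infimum over gauge transformations of the
initial data in the bound for $V_\Gc(t)$ gives \ref{it:unif}. \qed

\end{document}
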